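\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Approximation by counting, and the Atiyah conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

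\begin{abstract}
Dodziuk, Linnell, Mathai, Schick and Yates proved the strong Atiyah
conjecture over the algebraic numbers for a class $\cD$ of torsion-free
groups, which includes the residually free and the residually
torsion-free solvable groups. We give a short, self-contained proof of
this theorem and of the approximation theorem behind it. The proof
consists of two counting arguments. The first replaces the estimates for
determinants and their Galois conjugates. The second replaces Moody's
induction theorem and the ring theory of affiliated operators. Neither
depends on the nature of the coefficients, so the same proof gives
Jaikin-Zapirain's extension of both theorems to the complex group ring.
\end{abstract}

\section{Introduction}

When Atiyah introduced the $L^2$-Betti numbers of a compact manifold
\cite{At}, he asked which values they can take. In their combinatorial
form these numbers are dimensions of kernels of matrices over the
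integral group ring of the fundamental group. The question makes sense
for other coefficients too, and is then related to Kaplansky's problem on
zero divisors.

Let $G$ be a discrete group. A matrix $B\in M(d\times d,\C G)$ acts on
$l^2(G)^d$ by left convolution. Its kernel is invariant under the right
action of $G$ and has a von Neumann dimension $\dim_G\ker B\in[0,d]$,
whose definition is recalled in Section~\ref{sec:prelim}.

\begin{definition}
For a subfield $k\subset\C$, a torsion-free group $G$ satisfies the
\emph{strong Atiyah conjecture over $kG$} if $\dim_G\ker B$ is an integer
for all square matrices $B$ over $kG$. We call any group
\emph{integral} if this holds with $k=\C$.
\end{definition}

Linnell \cite{Li} showed that torsion-free elementary amenable groups and
free groups are integral. Here the \emph{elementary amenable} groups are
those obtained from finite and cyclic groups by extensions and directed
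unions. Schick \cite{Sc1} combined Linnell's method with approximation
and proved the conjecture over $\Q G$ for the following class.

\begin{definition}\label{def:D}
The class $\cD$ is the smallest non-empty class of groups with these
three properties.
\begin{enumerate}
\item It contains a torsion-free group $G$ whenever there is an
epimorphism $p\colon G\to Q$, with $Q$ elementary amenable, under which
the preimages of all finite subgroups lie in $\cD$.
\item It is closed under passing to subgroups.
\item It is closed under direct and inverse limits of directed systems.
\end{enumerate}
\end{definition}

The main theorem of Dodziuk, Linnell, Mathai, Schick and Yates
\cite[Theorem~1.4]{DLMSY} replaces $\Q$ by the field $\overline\Q$ of
algebraic numbers, and Jaikin-Zapirain \cite{JZ} later replaced it by
$\C$. Our purpose is to give a simpler proof of the theorem of
\cite{DLMSY}. The proof yields the complex case at no extra cost.

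\begin{theorem}\label{thm:main}
Every $G\in\cD$ satisfies the strong Atiyah conjecture over $\C G$, and
in particular over $\overline\Q G$.
\end{theorem}

\begin{corollary}
For $G\in\cD$ the ring $\C G$ is a domain.
\end{corollary}
\begin{proof}
If $xy=0$ and $y\neq0$, then $\dim_G\ker x$ is positive, hence equal to
$1$. So $\ker x=l^2(G)$ and $x=0$.
\end{proof}

The approximation results hold for a larger class of groups.

\begin{definition}
The class $\cG$ is the smallest class containing the trivial group that
is closed under subgroups, under direct and inverse limits of directed
systems, and under extensions with amenable quotient. The last condition
means that $G\in\cG$ whenever $G$ has a normal subgroup $H\in\cG$ with
$G/H$ amenable.
\end{definition}

Limits are handled by Theorem~\ref{thm:approx} below. A special case is
the following statement, which contains \cite[Theorem~1.6]{DLMSY}.

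\begin{theorem}\label{thm:residual}
Let $H_1\supset H_2\supset\cdots$ be normal subgroups of $G$ with trivial
intersection, such that each $G/H_i$ lies in $\cG$ or is sofic. Let
$B\in M(d\times d,\C G)$, and let $B[i]$ be its image over $\C[G/H_i]$.
Then
\[
\dim_G\ker B=\lim_{i\to\infty}\dim_{G/H_i}\ker B[i].
\]
\end{theorem}

Extensions are handled by the next result. It is due, without the
assumption $G\in\cG$, to Linnell and Schick
\cite[Proposition~3.1]{Sc1}, and we prove it anew.

\begin{proposition}\label{prop:ext}
Let $G\in\cG$, and let $p\colon G\to Q$ be an epimorphism onto an
elementary amenable group. If $p^{-1}(E)$ is integral for every finite
subgroup $E$ of $Q$, then $G$ is integral.
\end{proposition}

The shortest earlier proof of the algebraic case that we know of has
three parts. The groups in $\cD$ are sofic \cite{ES}. For sofic groups,
approximation follows by applying L\"uck's integrality argument
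\cite{Lu1} to all Galois conjugates of a matrix at once \cite{DLMSY,Th}.
The deepest part is Proposition~\ref{prop:ext}. Its proof uses the ring
of affiliated operators, Ore localizations of crossed products over skew
fields, and Moody's induction theorem \cite{Mo}, for which a simplified
proof is given in \cite{CW}. The further passage to $\C$ is the subject
of the long paper \cite{JZ} on rank functions and $*$-regular rings.

We use none of these results. Apart from the spectral theorem, the
additivity of von Neumann dimension and F{\o}lner's criterion, our tools
are the Cauchy--Binet formula and Dickson's lemma.

Section~\ref{sec:approx} contains the first count. One finds a large
finite set $F\subset\C$ such that the relevant $N\times N$ matrices map
$F^N$ into $F'^N$, where $F'$ is not much larger than $F$. A matrix of
rank $r$ takes at least $\abs F^r$ values on $F^N$. If only $k$ of its
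singular values are not tiny, it takes at most $e^{5N}\abs{F'}^k$ values.
So $k$ is close to $r$. The scheme of combining such a bound with the
convergence of moments is L\"uck's \cite{Lu1}, and its extension to
amenable groups and to the class $\cG$ comes from \cite{DM,Sc2}. Sets
like $F$ occur in work of Konyagin and {\L}aba \cite{KL}. The upper bound
is a robust form of an observation of Odlyzko \cite{Od}, and a crude
relative of a small ball inequality of Rudelson and Vershynin \cite{RV}.

Section~\ref{sec:ext} contains the second count. A virtually abelian
group permutes the boxes of a lattice, and M\"obius inversion over these
boxes writes $\dim_G\ker B$ as a finite sum of integers. The closest
predecessor is the proof of Moody's theorem by Cliff and Weiss \cite{CW},
which works with Grothendieck groups of graded modules. The application
of Dickson's lemma to increments of a rank function is familiar from
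Hilbert polynomials; see Fornasiero and Kaplan \cite{FK}. As far as we
know, neither count has been used for the Atiyah conjecture before.

Section~\ref{sec:eigen}, which is not needed for Theorem~\ref{thm:main},
deduces the absence of transcendental eigenvalues.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Free actions}

Let a group $U$ act freely from the right on a set $X$, with finitely
many orbits. For a bounded $U$-equivariant operator $T$ on $l^2(X)^d$,
the trace $\tr_UT$ is the sum of the diagonal entries of $T$, one for each
$U$-orbit of standard basis vectors. For a closed invariant subspace $V$,
the dimension $\dim_UV$ is the trace of the orthogonal projection onto
$V$. It is monotone in $V$ and vanishes only for $V=0$. If $T$ is a
bounded equivariant map from $V$ to another such space, then
\begin{equation}\label{eq:add}
\dim_UV=\dim_U\ker T+\dim_U\overline{T(V)};
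\end{equation}
see \cite[Theorem~1.12]{Lu2}. For a subgroup $H$ of finite index in $U$,
the definition gives $\dim_HV=[U:H]\dim_UV$.

Let $p\colon G\to Q$ be an epimorphism with kernel $H$, let
$B\in M(d\times d,\C G)$, and let $K\subset Q$ be finite. We write $B_K$
for the compression of $B$ to $l^2(p^{-1}K)^d$. After choosing
representatives of the $H$-orbits, $B_K$ is a square matrix of size
$d\abs K$ over $\C H$. If $Q$ is amenable, it has a \emph{F{\o}lner net},
that is, a net of non-empty finite sets $K_i$ with
$\abs{qK_i\setminus K_i}/\abs{K_i}\to0$ for all $q\in Q$.

\subsection{Types and moments}

A \emph{type} is a tuple $a=(a_1,\dots,a_s)$ of complex numbers with
$\sum\abs{a_j}\le1$. A square matrix $B$ over $\C G$ \emph{has type $a$}
if
\[
B=a_1P_1+\dots+a_sP_s,
\]
where the non-zero entries of each $P_j$ are elements of $G$, and no two
of them share a row or a column. Then $\norm{P_j}\le1$, so
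$\norm B\le1$. Every square matrix over $\C G$ has a non-zero scalar
multiple of some type, as one sees by taking the $P_j$ with a single
non-zero entry.

For such a matrix $B$ of size $N\times N$, put
\[
\tau_n(B)=\frac1N\tr_G\bigl((1-B^*B)^n\bigr),\qquad
\tau_\infty(B)=\frac1N\dim_G\ker B.
\]
By the spectral theorem, $\tau_n(B)$ decreases to $\tau_\infty(B)$ as
$n\to\infty$. If the entries of $B$ lie in $\C U$ for a subgroup $U$ of
$G$, then $\tau_n(B)$ is the same over $U$ as over $G$. Therefore
\begin{equation}\label{eq:sub}
\dim_U\ker B=\dim_G\ker B,
\end{equation}
and by scaling this holds for every square matrix over $\C U$.

\section{Approximation with complex coefficients}\label{sec:approx}

\subsection{Approximation results}

Let $\omega_n(a)$ be the supremum of $\tau_n(B)-\tau_\infty(B)$ over all
complex matrices $B$ of type $a$ and of any size. These are the matrices
of type $a$ over the trivial group.

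\begin{definition}
A group $G$ has the \emph{moment bound property} if
\[
\tau_n(B)-\tau_\infty(B)\le\omega_n(a)
\]
for all $n$, all types $a$ and all matrices $B$ of type $a$ over $\C G$.
\end{definition}

\begin{theorem}\label{thm:bound}
All groups in $\cG$, and all sofic groups, have the moment bound property.
\end{theorem}

We prove this together with the approximation theorem, which concerns
the following four constructions.

\begin{situation}\label{sit}
Let $B\in M(d\times d,\C G)$. In each case below we obtain a net of square
matrices $B[i]$ of size $dN_i$ over $\C G_i$.
\begin{enumerate}
\item $G$ is the inverse limit of the $G_i$. Here $B[i]$ is the image of
$B$, and $N_i=1$.
\item $G$ is the direct limit of the $G_i$. We lift $B$ to some
$\C G_{i_0}$ and let $B[i]$ be the image of the lift for $i\ge i_0$. Two
lifts give the same $B[i]$ for large $i$. Again $N_i=1$.
\item $H$ is normal in $G$, and $(K_i)$ is a F{\o}lner net in $Q=G/H$.
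Here $G_i=H$, $B[i]=B_{K_i}$ and $N_i=\abs{K_i}$.
\item $G$ is sofic. This means that there is a net of maps $\pi_i$ from
$G$ to finite symmetric groups $S_{N_i}$ with the following property: for
a word $w=g_1^{\pm1}\cdots g_l^{\pm1}$, the proportion of points fixed by
$\pi_i(g_1)^{\pm1}\cdots\pi_i(g_l)^{\pm1}$ tends to $1$ if $w=1$ in $G$,
and to $0$ otherwise. Here $G_i=\{1\}$, and $B[i]$ arises from $B$ by
replacing each $g$ with the permutation matrix of $\pi_i(g)$.
\end{enumerate}
\end{situation}

\begin{theorem}\label{thm:approx}
In Situation~\ref{sit}, suppose that all $G_i$ have the moment bound
property. Then so does $G$, and
\[
\dim_G\ker B=\lim_i\frac{\dim_{G_i}\ker B[i]}{N_i}.
\]
\end{theorem}

\subsection{Small singular values of finite matrices}

The aim of this subsection is to show that $\omega_n(a)\to0$.

\begin{lemma}\label{lem:F}
Given $a_1,\dots,a_s\in\C$ and $\delta>0$, there are arbitrarily large
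finite sets $F\subset\C$ containing $0$ such that the sumset
$F'=a_1F+\dots+a_sF$ satisfies $\abs{F'}\le\abs F^{1+\delta}$.
\end{lemma}
\begin{proof}
Put $F_0=\{0,1\}$ and $F_{l+1}=F_l+F_l+a_1F_l+\dots+a_sF_l$. Then $F_l$
contains $0,1,\dots,2^l$. Each element of $F_l$ is a polynomial in
$a_1,\dots,a_s$ of degree at most $l$, with non-negative integer
coefficients whose sum is at most $(s+2)^l$. Hence
\[
\log\abs{F_l}\le(l+1)^s\log\bigl((s+2)^l+1\bigr).
\]
So $\log\abs{F_l}$ does not grow exponentially, and
$\log\abs{F_{l+1}}\le(1+\delta)\log\abs{F_l}$ for infinitely many $l$.
Take $F=F_l$ for such an $l$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $F'\subset\C$ be a finite set whose points are at least $2\eta>0$
apart. Let $W$ be an $m\times N$ matrix with orthonormal rows. Then at
most $e^{5N}\abs{F'}^{N-m}$ points $y\in F'^N$ satisfy
$\norm{Wy}\le\eta\sqrt N$.
\end{lemma}
\begin{proof}
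We may assume $m\ge1$. By the Cauchy--Binet formula,
$\sum_J\abs{\det W_J}^2=\det(WW^*)=1$, where $J$ runs over the sets of
$m$ columns. Choose $J$ with $\abs{\det W_J}^2\ge2^{-N}$, and fix the
coordinates of $y$ outside $J$ in one of the $\abs{F'}^{N-m}$ possible
ways. Then $y_J\mapsto Wy$ is an affine bijection $\C^J\to\C^m$. It does
not increase distances, and it multiplies volumes by at least $2^{-N}$.

Surround each $y_J$ that is being counted by the open polydisc of radius
$\eta$. These polydiscs are disjoint, and each has volume
$(\pi\eta^2)^m$. Their images lie in the ball of radius $2\eta\sqrt N$
about $0$, which has volume
\[
(\pi\eta^2)^m\,\frac{(4N)^m}{m!}\le(\pi\eta^2)^me^{4N}.
\]
So there are at most $2^Ne^{4N}\le e^{5N}$ of them.
\end{proof}

\begin{proposition}\label{prop:small}
For every type $a$ and every $\delta>0$ there is $\epsilon\in(0,1)$ such
that, for all $N$, a complex $N\times N$ matrix of type $a$ has at most
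$2\delta N$ singular values in $(0,\epsilon]$. Consequently
$\omega_n(a)\to0$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Take $F$ and $F'$ from Lemma~\ref{lem:F}, with $\abs F\ge e^{5/\delta}$.
Choose $\eta>0$ so that the points of $F'$ are at least $2\eta$ apart,
and $\epsilon\in(0,1)$ so that $\epsilon\abs x\le\eta$ for all $x\in F$.

Let $B$ have type $a$ and rank $r$, and let $k$ of its singular values
exceed $\epsilon$. The singular value decomposition provides an
$(N-k)\times N$ matrix $W$ with orthonormal rows and
$\norm{WB}\le\epsilon$. For $x\in F^N$, the vector $y=Bx$ lies in $F'^N$
and satisfies $\norm{Wy}\le\eta\sqrt N$. Letting $x$ be supported on the
indices of $r$ linearly independent columns, we get $\abs F^r$ different
vectors $y$. By Lemma~\ref{lem:count},
\[
\abs F^r\le e^{5N}\abs{F'}^k\le\abs F^{\delta N+(1+\delta)k}.
\]
Hence $r-k\le2\delta N$, which is the first assertion.

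The number $\tau_n(B)-\tau_\infty(B)$ equals
$\frac1N\sum(1-\lambda^2)^n$, summed over the non-zero singular values
$\lambda$ of $B$. So $\omega_n(a)\le2\delta+(1-\epsilon^2)^n$, and
$\delta$ was arbitrary.
\end{proof}

\begin{remark}
For algebraic $a_j$ there is a second short proof of
Proposition~\ref{prop:small}, used in \cite{DLMSY}. After clearing
denominators, the product of the non-zero eigenvalues of $B^*B$ is an
algebraic integer whose conjugates are at most exponential in $N$, so it
is at most exponentially small. That argument does not apply to
transcendental coefficients.
\end{remark}

\subsection{Convergence of moments}

\begin{lemma}\label{lem:moments}
In Situation~\ref{sit}, let $B$ have type $a$. Then $B[i]$ has type $a$
for large $i$, and $\tau_n(B[i])\to\tau_n(B)$ for each $n\in\N$.
\end{lemma}
\begin{proof}
Each of the four constructions turns the $P_j$ into matrices of the same
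kind, provided that in case 2 we lift group elements to group elements.
This gives the first assertion.

In cases 1, 2 and 4, expand $(1-B^*B)^n$. This writes $\tau_n(B)$ as a
finite sum $\sum c_w\chi(w)$ over words $w$ in the entries of the $P_j$
and their inverses, where $\chi(w)$ is $1$ if $w=1$ in $G$ and $0$
otherwise. Likewise $\tau_n(B[i])=\sum c_w\chi_i(w)$. Here $\chi_i(w)$
records whether the corresponding word is trivial in $G_i$, or, in case
4, its proportion of fixed points. By the definition of a limit or of
soficity, $\chi_i(w)\to\chi(w)$.

In case 3, let $S\subset Q$ be a finite symmetric set containing $1$ and
the images of all group elements occurring in $B$. If $q\in K_i$ and
$S^{2n}q\subset K_i$, then $(1-B[i]^*B[i])^n$ and $(1-B^*B)^n$ have the
same diagonal entries over $q$. By the F{\o}lner condition, the
proportion of such $q$ in $K_i$ tends to $1$. All diagonal entries lie in
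$[0,1]$, so the others do not affect the limit.
\end{proof}

\subsection{Proof of Theorems \ref{thm:approx}, \ref{thm:bound} and
\ref{thm:residual}}

For Theorem~\ref{thm:approx} we may scale $B$ so that it has a type $a$.
For $m\ge n$ and large $i$,
\[
\tau_n(B[i])-\tau_m(B[i])\le\tau_n(B[i])-\tau_\infty(B[i])\le\omega_n(a).
\]
Pass to the limit in $i$ by Lemma~\ref{lem:moments}, and then let
$m\to\infty$. This gives $\tau_n(B)-\tau_\infty(B)\le\omega_n(a)$. As $B$
was an arbitrary matrix of type $a$, the group $G$ has the moment bound
property. The two bounds together give
\[
\abs{\tau_\infty(B[i])-\tau_\infty(B)}
\le\omega_n(a)+\abs{\tau_n(B[i])-\tau_n(B)}.
\]
The last term tends to $0$ with $i$, and $\omega_n(a)\to0$ by
Proposition~\ref{prop:small}. This proves Theorem~\ref{thm:approx}.

The trivial group has the moment bound property by definition. The
property passes to subgroups by \eqref{eq:sub}, and to limits, amenable
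extensions and sofic groups by Theorem~\ref{thm:approx}. This proves
Theorem~\ref{thm:bound}. Theorem~\ref{thm:residual} is case 1, combined
with \eqref{eq:sub} for the embedding of $G$ in $\varprojlim G/H_i$. \qed

\begin{remark}
Our definition of $\cG$ uses normal subgroups, as the erratum attached to
\cite{DLMSY} prescribes. The proof of case 3 applies equally to the
generalized amenable extensions of that paper. One compresses $B$ to the
F{\o}lner subsets of the given free $G$-$H$-set.
\end{remark}

\section{Extensions with elementary amenable quotient}\label{sec:ext}

Call a group $Q$ \emph{admissible} if the statement of
Proposition~\ref{prop:ext} is true for every epimorphism
$p\colon G\to Q$ with $G\in\cG$. We must show that elementary amenable
groups are admissible.

\subsection{Virtually abelian quotients}

\begin{proposition}\label{prop:va}
Finitely generated virtually abelian groups are admissible.
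\end{proposition}

Let $Q$ be such a group, let $p\colon G\to Q$ satisfy the hypotheses of
Proposition~\ref{prop:ext}, and put $H=\ker p$. Let
$B\in M(d\times d,\C G)$. Replacing $B$ by $B^*B$, we may assume that $B$
is positive. Then $\ker B_K=\ker B\cap l^2(p^{-1}K)^d$ for finite
$K\subset Q$. The function
\[
\nu(K)=\dim_H\ker B_K
\]
has three properties.
\begin{enumerate}
\item[(a)] $\nu(Kq)=\nu(K)$ for $q\in Q$, because $B$ commutes with right
translations.
\item[(b)] If $KE=K$ for a finite subgroup $E$ of $Q$, then
$\nu(K)\in\abs E\,\Z$. Indeed, $B_K$ is then a square matrix over the
group ring of the integral group $p^{-1}(E)$, in which $H$ has index
$\abs E$. In particular $\nu$ takes integer values.
\item[(c)] For fixed $q\notin K$, the increment $\nu(K\cup\{q\})-\nu(K)$
lies in $\{0,\dots,d\}$ and is non-decreasing in $K$. Indeed, by
\eqref{eq:add} it is the $H$-dimension of the closure of the projection
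of $\ker B_{K\cup\{q\}}$ to $l^2(p^{-1}(q))^d$.
\end{enumerate}

Next we let $Q$ act on a lattice, by the usual embedding into a wreath
product. Choose a free abelian normal subgroup $A$ of finite index $m$ in
$Q$, with coset representatives $u_1,\dots,u_m$. Consider the maps
$x\colon Q\to A$ with $x(uv)=x(u)v$ for all $u\in Q$ and $v\in A$.
Evaluation at the $u_j$ identifies the set of these maps with
$A^m=\Z^L$. The formula $(xq)(u)=x(qu)$ defines a right action of $Q$, in
which every element acts as a permutation of the coordinates followed by
a translation. For $v\in A$ we have $(xv)(u)=x(u)\,u^{-1}vu$. So $A$ acts
freely, and point stabilizers have order at most $m$.

A \emph{box} is a product of $L$ non-empty finite intervals in $\Z$. The
group $Q$ permutes the boxes, and the stabilizer $Q_b$ of a box $b$ is
finite. Put $[b]=\{q\in Q\mid 0q\in b\}$, where $0q$ is the image of the
origin under $q$. This set is finite, and $[bq]=[b]q$. By induction on
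the size of $b$, there is a unique function $\beta$ on boxes with
\begin{equation}\label{eq:mobius}
\nu([b])=\sum_{c\subset b}\beta(c)\qquad\text{for all boxes }b.
\end{equation}
By (a) it is $Q$-invariant.

\begin{lemma}\label{lem:div}
For every box $b$ we have $\beta(b)\in\abs{Q_b}\,\Z$.
\end{lemma}
\begin{proof}
We use induction on the size of $b$. The left side of \eqref{eq:mobius}
is a multiple of $\abs{Q_b}$ by (b). On the right side, the $Q_b$-orbit
of a box $c\subsetneq b$ contributes
$\abs{Q_b}\,\beta(c)/\abs{Q_b\cap Q_c}$. This is a multiple of
$\abs{Q_b}$, because $\abs{Q_c}$ divides $\beta(c)$. Only the term
$\beta(b)$ remains.
\end{proof}

\begin{lemma}\label{lem:fin}
The function $\beta$ vanishes outside finitely many $Q$-orbits.
\end{lemma}
\begin{proof}
Order $Q=u_1A\cup\dots\cup u_mA$ first by the coset and then
lexicographically. This total order is invariant under right
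multiplication by $A$. For $q\in Q$ and a box $b$, put
\[
\psi_q(b)=\nu(\{u\in[b]\mid u\le q\})-\nu(\{u\in[b]\mid u<q\}).
\]
Then $\nu([b])=\sum_q\psi_q(b)$, and $\psi_q(b)=0$ unless $0q\in b$. By
(c), the function $\psi_q$ is non-decreasing, with values in
$\{0,\dots,d\}$. It is therefore the sum of the indicator functions of
the upward closed sets $\{b\mid\psi_q(b)\ge l\}$ for $1\le l\le d$.

The boxes containing $0q$, ordered by inclusion, form a copy of
$\N^{2L}$. Dickson's lemma says that every subset of $\N^{2L}$ has only
finitely many minimal elements. So each of our upward closed sets
consists of the boxes that contain at least one box from a finite list. A
box contains several given boxes exactly when it contains the smallest
box around them. By inclusion and exclusion we obtain
\[
\psi_q(b)=\sum_{c\subset b}\beta_q(c),
\]
where $\beta_q$ is supported on finitely many boxes, all containing $0q$.

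By uniqueness in \eqref{eq:mobius}, $\beta=\sum_q\beta_q$. For $v\in A$
we have $\psi_{qv}(bv)=\psi_q(b)$, and hence $\beta_{qv}(cv)=\beta_q(c)$.
So the support of $\beta$ is covered by the $A$-translates of the finite
supports of $\beta_{u_1},\dots,\beta_{u_m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:va}]
Let $b_t$ be the box $\{-t,\dots,t\}^L$ and put $K_t=[b_t]$. These sets
exhaust $Q$. Since $Q$ acts by isometries of the maximum norm,
$K_RK_t\subset K_{t+R}$. The bound $\abs{K_t}\le m(2t+1)^L$ rules out
exponential growth, so for each $R\ge1$ there is $t=t(R)>R$ with
\[
\abs{K_{t+R}}\le(1+1/R)\abs{K_{t-R}}.
\]
As $R\to\infty$, the sets $K_{t(R)}$ form a F{\o}lner sequence.

Let $c_1,\dots,c_k$ represent the orbits on which $\beta$ is non-zero,
and let $n_j(t)$ be the number of $q\in Q$ with $c_jq\subset b_t$. By
\eqref{eq:mobius},
\[
\nu(K_t)=\sum_{j=1}^kn_j(t)\,\frac{\beta(c_j)}{\abs{Q_{c_j}}}.
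\]
Once $c_j\subset b_R$, we have $\abs{K_{t-R}}\le n_j(t)\le\abs{K_{t+R}}$.
So $n_j(t)/\abs{K_t}\to1$ along $t=t(R)$. As $H\in\cG$,
Theorem~\ref{thm:bound} and case 3 of Theorem~\ref{thm:approx} give
\[
\dim_G\ker B=\lim_{R\to\infty}\frac{\nu(K_{t(R)})}{\abs{K_{t(R)}}}
=\sum_{j=1}^k\frac{\beta(c_j)}{\abs{Q_{c_j}}}.
\]
This is an integer by Lemma~\ref{lem:div}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ext} by induction}

The following reduction is a variant, without ordinals, of the one in
\cite{Li,Sc1}. The hypotheses on $p\colon G\to Q$ pass to
$p^{-1}(Q')\to Q'$ for every subgroup $Q'$. This yields two rules.
\begin{enumerate}
\item[(i)] $Q$ is admissible if all its finitely generated subgroups are.
Indeed, a matrix over $\C G$ involves only finitely many group elements,
and \eqref{eq:sub} applies.
\item[(ii)] $Q$ is admissible if it has a normal subgroup $C$ such that
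$Q/C$ is admissible, and so is every subgroup $Q'\supset C$ with $Q'/C$
finite. Indeed, the groups $p^{-1}(Q')$ are then integral, which is the
hypothesis needed for $G\to Q/C$.
\end{enumerate}

Write $Q\prec Y$ if a subgroup of finite index in $Q$ embeds in a finite
direct power $Y^k$. Let $\mathcal Y$ be the class of groups $Y$ such that
every $Q\prec Y$ is admissible. It suffices to show that $\mathcal Y$
contains all elementary amenable groups.

Finite and cyclic groups lie in $\mathcal Y$ by
Proposition~\ref{prop:va}. If $Y$ is the directed union of groups
$Y_i\in\mathcal Y$ and $Q\prec Y$, then each finitely generated subgroup
$Q'$ of $Q$ satisfies $Q'\prec Y_i$ for some $i$. So $Y\in\mathcal Y$ by
(i).

Finally, let $Y_1$ be normal in $Y$, with $Y_1$ and $Y/Y_1$ in
$\mathcal Y$, and let $Q\prec Y$. Choose a normal subgroup $Q_0$ of finite
index in $Q$ with $Q_0\subset Y^k$. The group $Q_0\cap Y_1^k$ is normal in
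$Q_0$, so it has a finite number $l$ of conjugates in $Q$. Let $C$ be
their intersection. Then $C$ embeds in $Y_1^k$, and $Q_0/C$ embeds in
$(Y/Y_1)^{kl}$. Hence $Q/C\prec Y/Y_1$, and $Q'\prec Y_1$ whenever $Q'/C$
is finite. By (ii), $Q$ is admissible, so $Y\in\mathcal Y$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The integral groups in $\cG$ form a class containing the trivial group.
We check that this class has the three properties of
Definition~\ref{def:D}. In the first, $\ker p\in\cG$ and $Q$ is amenable,
so $G\in\cG$, and $G$ is integral by Proposition~\ref{prop:ext}. The
second follows from \eqref{eq:sub}. The third follows from
Theorems~\ref{thm:bound} and \ref{thm:approx}, since a limit of integers
is an integer. So the class contains $\cD$. \qed

\section{Absence of transcendental eigenvalues}\label{sec:eigen}

The second assertion below was conjectured for all groups in
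\cite{DLMSY}. For sofic groups, see \cite{Th,JZ}.

\begin{corollary}
Let $G$ be sofic or in $\cG$, and let $B\in M(d\times d,\C G)$. Then
$\dim_G\ker\sigma(B)=\dim_G\ker B$ for every field automorphism $\sigma$
of $\C$. If $B$ has coefficients in $\overline\Q$, then all its
eigenvalues on $l^2(G)^d$ are algebraic.
\end{corollary}
\begin{proof}
The first assertion holds for the trivial group and passes to subgroups
by \eqref{eq:sub}. In Situation~\ref{sit} we have
$\sigma(B)[i]=\sigma(B[i])$, so it follows in general from
Theorems~\ref{thm:bound} and \ref{thm:approx}.

The automorphisms fixing $\overline\Q$ permute the transcendental numbers
transitively. So, for $B$ over $\overline\Q G$, the dimension
$\dim_G\ker(B-\lambda)$ has the same value $\alpha$ for all
transcendental $\lambda$. The direct sum of $n$ such eigenspaces maps
injectively to $l^2(G)^d$. By \eqref{eq:add}, $n\alpha\le d$ for all $n$,
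and hence $\alpha=0$.
\end{proof}

\end{document}
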